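\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{qst}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\supp}{supp}

\title[$p$-convolution algebras on $L^q$-spaces]{A short proof of the nonrepresentability of $p$-convolution algebras on $L^q$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gardella and Thiel proved that if a $p$-convolution algebra of a nontrivial locally compact group $G$ acts isometrically on an $L^q$-space, then $p$ and $q$ are equal or conjugate, or else $p=2$ and $G$ is abelian. We give a short proof, which includes $q=1$ and finds the exponent from the norm of a single element. Its only substantial inputs are Lamperti's theorem, the Riesz--Thorin theorem, and the description of the ranges of contractive projections on $L^q$-spaces.

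We also prove the converse, which needs a correction: for conjugate exponents, it is the opposite algebra that acts on an $L^q$-space. An explicit computation for the symmetric group $S_3$ shows that the algebra itself need not do so.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Call a Banach algebra \emph{representable on an $L^q$-space} if it is isometrically isomorphic to an algebra of bounded operators on such a space. A locally compact group $G$ provides several algebras that are representable on an $L^p$-space by construction. These are the pseudofunctions $F^p_\lambda(G)$, the pseudomeasures $PM_p(G)$ and the convolvers $CV_p(G)$ of Herz \cite{Her73}, the full group algebra $F^p(G)$ of Phillips \cite{Phi}, and two completions $M^p_\lambda(G)$ and $M^p(G)$ of the measure algebra. We refer to these six as the \emph{$p$-convolution algebras} of $G$.

Can such an algebra be represented on an $L^q$-space with $q\neq p$? Neufang and Runde \cite{NR} excluded $q=2$ for a class of amenable groups, and Gardella and Thiel \cite{GT} treated the general case. Their main result, Theorem~4.12 in \cite{GT}, states for $q>1$ that the algebra is representable on an $L^q$-space if and only if one of the conditions (1)--(3) below holds.

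The substance of that result is the ``only if'' implication, and our purpose is to give it a short proof. The ``if'' implication is \emph{false as stated}: for $p\in(1,\infty)\setminus\{2\}$, no $p$-convolution algebra of $S_3$ is representable on an $L^{p'}$-space; see Proposition~\ref{prop:S3}. The reason is that transposition reverses products. We prove the following corrected statement.

\begin{thm*}
Let $p,q\in[1,\infty)$, and let $A$ be a $p$-convolution algebra of a locally compact group $G$. Then $A$ or $A^{\op}$ is representable on an $L^q$-space if and only if one of the following holds:
\begin{enumerate}
\item $G$ is trivial;
\item $\left|\frac1p-\frac12\right|=\left|\frac1q-\frac12\right|$;
\item $p=2$ and $G$ is abelian.
\end{enumerate}
Except when $G$ is nonabelian and $q=p'\neq p$, the words ``or $A^{\op}$'' can be omitted.
\end{thm*}

Thus we recover the necessity in \cite{GT} in full, and add the case $q=1$. Sufficiency is obtained as stated there, outside the one case in which it can fail. (For the reading of the definition of $M^p(G)$, see Remark~\ref{rem:Mp}.)

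Here is the plan of the proof of necessity for $p\neq2$. Let $H\subseteq G$ be a cyclic subgroup of prime or infinite order, and write $\|a\|_{(r)}$ for the norm of convolution by $a\in\ell^1(H)$ on $\ell^r(H)$.
\begin{enumerate}
\item[Step 1.] A weak$^*$ limit turns the given representation into a representation $\sigma$ of $\ell^1(H)$ on an $L^q$-space, with $\|\sigma(a)\|=\|a\|_{(p)}$.
\item[Step 2.] For $g\in H\setminus\{e\}$ and small $t$, the norm $\|a\|_{(r)}$ of the element $a=\exp(it(\delta_g+\delta_{g^{-1}}))$ determines $\left|\frac1r-\frac12\right|$.
\item[Step 3.] Hence no $\sigma(\delta_g)$ with $g\neq e$ is a multiplication operator. Lamperti's theorem then gives vectors with many disjoint translates, so $\|\sigma(a)\|=\|a\|_{(q)}$, and Step~2 finishes the argument.
\end{enumerate}

The reduction to cyclic subgroups and the use of interpolation are taken from \cite{GT}. The proof there identifies the algebra generated by $\sigma(H)$ through the classification by spectral configurations in \cite{GTinv}. It then solves an isomorphism problem for $F^p(\Z)$, and it treats finite cyclic groups and Hilbert spaces separately. It also draws on \cite{GTgp,GTfun,GText}. We need none of this, because we compare the norms of one element instead of comparing algebras up to isomorphism.

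Our auxiliary lemmas are proved in full, but their techniques are known. Lemma~\ref{lma:ext} is the usual passage from multipliers to the bidual; a similar limit is used in \cite{GText}. The inequality in Lemma~\ref{lma:transf} is the transference principle of Coifman and Weiss \cite{CW}. Our towers are a version of the ``arbitrarily long strings'' of \cite{GTinv}. For $p=2$ we use the standard proof that hermitian operators on $L^q$ are multiplication operators, as in \cite{GText,CGT}.

\subsection{Notation}
Scalars are complex, and measure spaces need not be $\sigma$-finite. A prime denotes the conjugate exponent, the dual space, or the transpose. The unit of a group is $e$. We regard $L^1(G)$ as an ideal in the measure algebra $M(G)$, and we fix a two-sided approximate identity $(u_j)_j$ of $L^1(G)$ with $\|u_j\|_1\leq1$. For a subgroup $H\subseteq G$, closed or not, $\ell^1(H)\subseteq M(G)$ is the algebra of discrete measures on $H$. Numbered references to \cite{GT} follow the arXiv version.

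\section{Preliminaries}

This section fixes the definitions, states the two structure theorems that we quote, and shows how to pass from $L^1(G)$ to $M(G)$.

\begin{df}
Let $p\in[1,\infty)$, and let $\lambda_p\colon M(G)\to\B(L^p(G))$ be the action by left convolution. The norm closures of $\lambda_p(L^1(G))$ and $\lambda_p(M(G))$ are $F^p_\lambda(G)$ and $M^p_\lambda(G)$. The bicommutant of $F^p_\lambda(G)$ is $CV_p(G)$, and for $p>1$ its weak$^*$ closure is $PM_p(G)$. The algebras $F^p(G)$ and $M^p(G)$ are the completions of $L^1(G)$ and $M(G)$ in the norms
\[
\|f\|_{F^p(G)}=\sup_\rho\|\rho(f)\|
\quad\text{and}\quad
\|\mu\|_{M^p(G)}=\sup_{\|f\|_1\leq1}\|f*\mu\|_{F^p(G)},
\]
where $\rho$ runs over the contractive representations of $L^1(G)$ on $L^p$-spaces.
\end{df}

Each of these algebras $A$ contains $L^1(G)$, with
\begin{equation}\label{eq:between}
\|\lambda_p(f)\|\leq\|f\|_A\leq\|f\|_{F^p(G)}\qquad\text{for } f\in L^1(G).
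\end{equation}

\begin{rem}\label{rem:Mp}
We have defined $M^p(G)$ as a subalgebra of the multiplier algebra of $F^p(G)$, which is how it is used in \cite{GT}; see Remark~4.8 there. Definition~4.7 in \cite{GT} instead takes the supremum over all contractive representations of $M(G)$ on $L^p$-spaces, which can be larger when $G$ is not discrete. That norm also satisfies \eqref{eq:between} and is realized by a direct sum of representations. Our arguments therefore apply to it as well, except that we make no claim about the sufficiency of condition~(3) for that version of $M^2(G)$.
\end{rem}

With $\Delta$ the modular function, $f^\sharp(s)=\Delta(s^{-1})f(s^{-1})$ defines an isometric anti-automorphism of $L^1(G)$ of order two. For $p>1$, replacing $\rho$ by $f\mapsto\rho(f^\sharp)'$ exchanges the contractive representations on $L^p$-spaces with those on $L^{p'}$-spaces, and it takes $\lambda_p$ to $\lambda_{p'}$. Hence
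\begin{equation}\label{eq:sharp}
\|\lambda_p(f^\sharp)\|=\|\lambda_{p'}(f)\|
\quad\text{and}\quad
\|f^\sharp\|_{F^p(G)}=\|f\|_{F^{p'}(G)}.
\end{equation}

The next theorem is due to Douglas, Ando and Tzafriri. See \cite{Tza,BL} for arbitrary measure spaces.

\begin{thm}\label{thm:proj}
For $q\in[1,\infty)$, the range of a contractive idempotent on an $L^q$-space is isometrically isomorphic to an $L^q$-space.
\end{thm}

Every $L^q$-space can be realized over a localizable measure (see Section~2 of \cite{CGT}), and we always fix such a realization. In this setting, Lamperti's theorem \cite{Lam} gives the following; see Theorem~3.7 in \cite{GTiso}.

\begin{thm}\label{thm:Lamperti}
Let $q\in[1,\infty)\setminus\{2\}$, and let $E$ be an $L^q$-space with measure algebra $\mathfrak A$. There is a homomorphism $v\mapsto T_v$ from the group of invertible isometries of $E$ to the group of Boolean automorphisms of $\mathfrak A$ such that $\supp(v\xi)=T_v(\supp\xi)$ for all $\xi\in E$. Its kernel consists of the operators of multiplication by unimodular functions.
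\end{thm}

We will combine it with a simple observation about an automorphism $T$ of $\mathfrak A$:
\begin{equation}\label{eq:move}
\text{if $TB\neq B$, then there is $C$ with $0\neq C\leq B$ and $TC\wedge C=0$.}
\end{equation}
Indeed, each of $B\setminus TB$ and $B\setminus T^{-1}B$ is disjoint from its image, and they cannot both be zero.

\begin{lma}\label{lma:ext}
Let $q\in[1,\infty)$, and let $\pi$ be a contractive representation of $L^1(G)$ on an $L^q$-space $E$. Then there is a unital contractive representation $\widetilde\pi$ of $M(G)$ on an $L^q$-space such that
\[
\|\widetilde\pi(\mu)\|=\sup_{\|f\|_1\leq1}\|\pi(f*\mu)\|\qquad\text{for all }\mu\in M(G).
\]
\end{lma}

\begin{proof}
The bidual $E''$ is an $L^q$-space. (For $q=1$, it is the space of measures on the spectrum of the commutative $C^*$-algebra $E'$.) Replacing $\pi(f)$ by $\pi(f)''$, we may assume that $E$ is a dual space and that each $\pi(f)$ is weak$^*$ continuous. Along an ultrafilter refining the order filter of $(u_j)_j$, set
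\[
\sigma(\mu)\xi=\text{weak$^*$-}\lim_j\pi(u_j*\mu)\xi\qquad\text{for }\mu\in M(G)\text{ and }\xi\in E.
\]
Since $f*u_j\to f$ in $L^1(G)$, we have $\pi(f)\sigma(\mu)=\pi(f*\mu)$. Taking $f=u_j*\nu$ and passing to the limit gives $\sigma(\nu)\sigma(\mu)=\sigma(\nu*\mu)$. Moreover,
\[
\|\sigma(\mu)\|\leq\sup_{\|f\|_1\leq1}\|\pi(f*\mu)\|=\sup_{\|f\|_1\leq1}\|\pi(f)\sigma(\mu)\|\leq\|\sigma(\mu)\|.
\]
In particular, $P=\sigma(\delta_e)$ is a contractive idempotent, and $PE$ is an $L^q$-space by Theorem~\ref{thm:proj}. Let $\widetilde\pi$ be the restriction of $\sigma$ to $PE$. Since $\sigma(\mu)=P\sigma(\mu)P$, restricting does not change norms.
\end{proof}

\section{Convolution norms on cyclic groups}

The aim of this section is to compute norms in representations of a cyclic group, and to find one element whose norm detects the exponent.

Throughout, $H$ is a discrete cyclic group, and $\|a\|_{(r)}$ is the norm of convolution by $a\in\ell^1(H)$ on $\ell^r(H)$. We let $\sigma$ be a unital contractive representation of $\ell^1(H)$ on an $L^q$-space $E$, with $q\in[1,\infty)$. The operators $\sigma_h=\sigma(\delta_h)$ are then invertible isometries. We say that $\sigma$ \emph{has towers} if for every finite set $S\subseteq H$ there is a unit vector $\xi\in E$ whose translates $\sigma_s\xi$, for $s\in S$, have pairwise disjoint supports.

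\begin{lma}\label{lma:transf}
For $a\in\ell^1(H)$ we have $\|\sigma(a)\|\leq\|a\|_{(q)}$, with equality if $\sigma$ has towers.
\end{lma}

\begin{proof}
By density, we may assume that the support $S$ of $a$ is finite. Let $\xi\in E$, and let $K\subseteq H$ be finite. Define $\Xi\colon H\to E$ by $\Xi(h)=\sigma_{h^{-1}}\xi$ for $h\in S^{-1}K$, and $\Xi(h)=0$ otherwise. For $h\in K$ we have $(a*\Xi)(h)=\sigma_{h^{-1}}\sigma(a)\xi$. Apply the inequality $\|a*b\|_q^q\leq\|a\|_{(q)}^q\|b\|_q^q$ to $b=\Xi(\cdot)(x)$, and integrate over the points $x$ of the measure space. This gives
\[
|K|\,\|\sigma(a)\xi\|^q\leq\|a\|_{(q)}^q\,|S^{-1}K|\,\|\xi\|^q.
\]
Taking for $K$ the whole group if $H$ is finite, and longer and longer intervals if $H\cong\Z$, we obtain $\|\sigma(a)\|\leq\|a\|_{(q)}$.

Suppose that $\sigma$ has towers. Given a finitely supported $b$, choose $\xi$ as in the definition for the union of the supports of $b$ and $a*b$. Then
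\[
\|a*b\|_q=\|\sigma(a*b)\xi\|\leq\|\sigma(a)\|\,\|\sigma(b)\xi\|=\|\sigma(a)\|\,\|b\|_q.\qedhere
\]
\end{proof}

\begin{lma}\label{lma:towers}
Suppose that $q\neq2$, that $H$ has prime or infinite order, and that no $\sigma_h$ with $h\neq e$ is a multiplication operator. Then $\sigma$ has towers.
\end{lma}

\begin{proof}
Write $T_h$ for the automorphism that Theorem~\ref{thm:Lamperti} associates to $\sigma_h$. Let $S\subseteq H$ be finite, and set $D=S^{-1}S\setminus\{e\}$. By the assumption on the order of $H$, some $k\neq e$ is a power of every $d\in D$. Since $T_k$ is not the identity, \eqref{eq:move} gives $B\neq0$ with $T_kB\wedge B=0$.

No nonzero element below $B$ is fixed by $T_k$, so none is fixed by any $T_d$ with $d\in D$. Applying \eqref{eq:move} once for each $d$, we shrink $B$ to some $C\neq0$ with $T_dC\wedge C=0$ for all $d\in D$. The elements $T_sC$, for $s\in S$, are then pairwise disjoint, and any unit vector supported in $C$ will do.
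\end{proof}

\begin{lma}\label{lma:test}
Let $g\in H\setminus\{e\}$. For sufficiently small $t>0$, the element
\[
a_g=\exp\big(it(\delta_g+\delta_{g^{-1}})\big)\in\ell^1(H)
\]
satisfies $\|a_g\|_{(2)}=1$, and $\|a_g\|_{(r)}$ is a strictly increasing function of $\left|\frac1r-\frac12\right|$ for $r\in[1,\infty)$.
\end{lma}

\begin{proof}
Since $a_g=\delta_e+it(\delta_g+\delta_{g^{-1}})+O(t^2)$, we have $a_g(e)\neq0$ and $a_g(g)\neq0$ for small $t>0$. Fix such a $t$, and set $N(r)=\|a_g\|_{(r)}$. Convolution by $a_g$ is unitary on $\ell^2(H)$, so $N(2)=\|a_g\|_2=1$. For $r<2$, testing on $\delta_e$ gives
\[
N(r)\geq\|a_g\|_r>\|a_g\|_2=1,
\]
with strict inequality because $a_g$ is nonzero at two points. If $1\leq r<s\leq2$, then the Riesz--Thorin theorem gives $N(s)\leq N(r)^\theta N(2)^{1-\theta}$ for some $\theta\in[0,1)$, and hence $N(s)<N(r)$. Finally, $a_g(h^{-1})=a_g(h)$ for all $h$, so convolution by $a_g$ has a symmetric matrix. Thus $N(r)=N(r')$ for $r>1$.
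\end{proof}

\section{Representability on \texorpdfstring{$L^q$}{Lq}-spaces}

We now prove the main theorem. Necessity uses nothing about the algebra beyond \eqref{eq:between}, so we state it in that generality.

\begin{thm}\label{thm:nec}
Let $G$ be a nontrivial locally compact group, and let $p,q\in[1,\infty)$. Suppose that a representation $\pi$ of $L^1(G)$ on an $L^q$-space satisfies
\[
\|\lambda_p(f)\|\leq\|\pi(f)\|\leq\|f\|_{F^p(G)}\qquad\text{for all }f\in L^1(G).
\]
Then $\left|\frac1p-\frac12\right|=\left|\frac1q-\frac12\right|$, or else $p=2$ and $G$ is abelian.
\end{thm}

\begin{proof}
Let $\sigma=\widetilde\pi$ be given by Lemma~\ref{lma:ext}, and write $\sigma_g=\sigma(\delta_g)$ for $g\in G$.

\smallskip
\textbf{Claim:} For every cyclic subgroup $H\subseteq G$, we have
\begin{equation}\label{eq:claim}
\|\sigma(a)\|=\|a\|_{(p)}\qquad\text{for all }a\in\ell^1(H).
\end{equation}
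The restriction of $\lambda_p$ to $\ell^1(H)$ has towers: take normalized indicator functions of small compact neighborhoods of $e$. Since $\lambda_p(u_j)\to1$ strongly, Lemma~\ref{lma:transf} gives
\[
\|a\|_{(p)}=\|\lambda_p(a)\|\leq\sup_j\|\lambda_p(u_j*a)\|\leq\sup_j\|\pi(u_j*a)\|\leq\|\sigma(a)\|.
\]
Conversely, let $\|f\|_1\leq1$. For every contractive representation $\rho$ of $L^1(G)$ on an $L^p$-space, Lemmas~\ref{lma:ext} and~\ref{lma:transf} give $\|\rho(f*a)\|\leq\|\widetilde\rho(a)\|\leq\|a\|_{(p)}$. Hence $\|\pi(f*a)\|\leq\|f*a\|_{F^p(G)}\leq\|a\|_{(p)}$. Taking the supremum over $f$ proves the claim.

\smallskip
\underline{Case 1:} $p\neq2$. Choose a cyclic subgroup $H$ of prime or infinite order, and let $g\in H\setminus\{e\}$. By \eqref{eq:claim} and Lemma~\ref{lma:test}, we have $\|\sigma(a_g)\|>1$. This has two consequences. First, $q\neq2$, since otherwise Lemma~\ref{lma:transf} would give $\|\sigma(a_g)\|\leq\|a_g\|_{(2)}=1$. Second, $\sigma_g$ is not multiplication by a unimodular function $w$, since otherwise $\sigma(a_g)$ would be multiplication by the unimodular function $\exp(it(w+\overline w))$.

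As $g\in H\setminus\{e\}$ was arbitrary, Lemma~\ref{lma:towers} shows that the restriction of $\sigma$ to $\ell^1(H)$ has towers. By \eqref{eq:claim} and Lemma~\ref{lma:transf},
\[
\|a_g\|_{(p)}=\|\sigma(a_g)\|=\|a_g\|_{(q)}.
\]
Lemma~\ref{lma:test} now gives $\left|\frac1p-\frac12\right|=\left|\frac1q-\frac12\right|$.

\smallskip
\underline{Case 2:} $p=2$. We may assume that $q\neq2$, and we show that $G$ is abelian. Let $g\in G$, and let $b$ be either $\delta_g+\delta_{g^{-1}}$ or $i(\delta_g-\delta_{g^{-1}})$. By \eqref{eq:claim}, the operators $v_t=\sigma(\exp(itb))$ have norm one for all $t\in\R$, so they are invertible isometries.

By Theorem~\ref{thm:Lamperti} and \eqref{eq:move}, an invertible isometry $v$ that is not a multiplication operator sends some unit vector to a disjoint one, so that $\|v-1\|\geq2^{1/q}$. Hence $v_t$ is a multiplication operator for small $t$, and so is the norm limit $\sigma(b)=\lim_{t\to0}(v_t-1)/(it)$. Combining the two choices of $b$, we see that $\sigma_g$ is a multiplication operator. Thus the operators $\sigma_g$, for $g\in G$, commute with each other. The homomorphism $g\mapsto\sigma_g$ is injective by \eqref{eq:claim}, so $G$ is abelian.
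\end{proof}

\begin{thm}\label{thm:main}
Let $G$ be a locally compact group, let $p,q\in[1,\infty)$, and let $A$ be one of $F^p(G)$, $M^p(G)$, $F^p_\lambda(G)$, $M^p_\lambda(G)$, $PM_p(G)$ and $CV_p(G)$. Then $A$ or $A^{\op}$ is representable on an $L^q$-space if and only if one of the following holds:
\begin{enumerate}
\item $G$ is trivial;
\item $\left|\frac1p-\frac12\right|=\left|\frac1q-\frac12\right|$;
\item $p=2$ and $G$ is abelian.
\end{enumerate}
Except when $G$ is nonabelian and $q=p'\neq p$, each of these conditions implies that $A$ itself is representable on an $L^q$-space.
\end{thm}

\begin{proof}
If $A$ is representable on an $L^q$-space, then \eqref{eq:between} and Theorem~\ref{thm:nec} show that one of the conditions holds. If $\varphi$ is an isometric representation of $A^{\op}$, then $f\mapsto\varphi(f^\sharp)$ is a representation of $L^1(G)$. For $p>1$, it satisfies the hypothesis of Theorem~\ref{thm:nec} with $p'$ in place of $p$, by \eqref{eq:sharp}, and this substitution does not affect the conditions. For $p=1$, it satisfies the hypothesis as it stands, since all norms in \eqref{eq:between} then equal $\|f\|_1=\|f^\sharp\|_1$.

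We turn to the converse. In case~(1), we have $A=\C$. In case~(3), $A$ is a commutative $C^*$-algebra $C_0(X)$, and it acts isometrically on $\ell^q(X)$ by multiplication.

In case~(2), either $q=p$ or $q=p'$. Four of the six algebras act on $L^p(G)$ by definition. An $\ell^p$-direct sum of sufficiently many contractive representations of $L^1(G)$ gives an isometric representation $\pi$ of $F^p(G)$ on an $L^p$-space, and then $\widetilde\pi$ gives one of $M^p(G)$. This settles $q=p$. Taking transposes represents $A^{\op}$ on an $L^{p'}$-space, which settles $q=p'$. Finally, if $G$ is abelian, then $A=A^{\op}$. (For $PM_p(G)\subseteq CV_p(G)$, use that the bicommutant of a commutative set is commutative.)
\end{proof}

\section{Conjugate exponents}

It remains to show that the opposite algebra cannot be removed from Theorem~\ref{thm:main}. The case $q=p'$ is deduced in \cite{GT} from Theorem~4.11 there, whose proof produces anti-isomorphisms rather than isomorphisms. Section~4 of Gardella's later survey \cite{Gar} states the duality for $F^p(G)$ as an anti-isomorphism, and then restricts attention to $p,q\in[1,2]$.

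The obstruction is the asymmetry of convolution norms on nonabelian groups, which goes back to Oberlin \cite{Obe} and Herz \cite{Her76}. We give an instance that can be checked by hand.

\begin{prop}\label{prop:S3}
Let $p\in(1,\infty)\setminus\{2\}$. Then no $p$-convolution algebra of $S_3$ is representable on an $L^{p'}$-space.
\end{prop}

\begin{proof}
Otherwise, by \eqref{eq:between}, there is a contractive representation $\pi$ of $\ell^1(S_3)$ on an $L^{p'}$-space with $\|\lambda_p(f)\|\leq\|\pi(f)\|$ for all $f$. Passing to $f\mapsto\pi(f^\sharp)'$ and using \eqref{eq:sharp} if necessary, we may assume that $p<2$. By Theorem~\ref{thm:proj}, we may also assume that $\pi$ is unital. Set $r=p'>2$ and $\omega=\exp(2\pi i/3)$.

We first show that there is a constant $c<2^{r-2}$ with
\begin{equation}\label{eq:scalar}
\frac13\sum_{k=0}^2|x+\omega^ky|^r\leq c\,(|x|^r+|y|^r)\qquad\text{for all }x,y\in\C.
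\end{equation}
Normalize so that $|x|^r+|y|^r=2$. Then $|x|+|y|\leq2$, and $|x|^2+|y|^2\leq2$ with equality only if $|x|=|y|=1$. Hence
\[
\frac13\sum_{k=0}^2|x+\omega^ky|^r\leq\frac{2^{r-2}}3\sum_{k=0}^2|x+\omega^ky|^2=2^{r-2}(|x|^2+|y|^2)\leq2^{r-1}.
\]
Equality throughout would force $|x|=|y|=1$ and $\omega^ky=\pm x$ for all three values of $k$, which is impossible. Now \eqref{eq:scalar} follows by compactness.

Let $g,s\in S_3$ have orders $3$ and $2$, so that $gs=sg^{-1}$. Set
\[
z=\frac13\sum_{k=0}^2\omega^{-k}\delta_{g^k}\quad\text{and}\quad f=z+\delta_s*z.
\]
Then $\delta_g*z=\omega z$ and $z*z=z$. Thus $f*z=z+\delta_s*z$ is a sum of two disjoint translates of $z$, which gives $\|\lambda_p(f)\|\geq2^{1/p}$.

On the other hand, let $\xi$ be a unit vector, and set $\eta=\pi(z)\xi$ and $\zeta=\pi(\delta_s)\eta$. Both have norm at most one, and the isometry $\pi(\delta_g)$ multiplies $\eta$ by $\omega$ and $\zeta$ by $\omega^{-1}$. It follows that
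\[
\|\pi(f)\xi\|=\|\eta+\zeta\|=\|\omega^k\eta+\omega^{-k}\zeta\|=\|\eta+\omega^k\zeta\|
\]
for every $k$. Averaging the $r$-th powers over $k$ and applying \eqref{eq:scalar} pointwise, we get $\|\pi(f)\xi\|^r\leq2c$. Therefore
\[
\|\pi(f)\|\leq(2c)^{1/r}<2^{(r-1)/r}=2^{1/p}\leq\|\lambda_p(f)\|,
\]
a contradiction.
\end{proof}

For $p=4/3$, the left side of \eqref{eq:scalar} is $|x|^4+4|xy|^2+|y|^4$. One can then take $c=3$, and the contradiction reads $6^{1/4}<8^{1/4}$.

We do not determine for which nonabelian groups this happens. For the full algebra, it is exactly a question about asymmetry. Indeed, if $F^p(G)$ is representable on an $L^{p'}$-space, then $\|f\|_{F^p(G)}\leq\|f\|_{F^{p'}(G)}=\|f^\sharp\|_{F^p(G)}$ for all $f$, so $\sharp$ is isometric on $F^p(G)$. Conversely, if $\sharp$ is isometric, then $F^p(G)=F^{p'}(G)$ by \eqref{eq:sharp}.

\begin{qst}
Let $p\in(1,\infty)\setminus\{2\}$. If a $p$-convolution algebra of $G$ is representable on an $L^{p'}$-space, must $G$ be abelian?
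\end{qst}

\end{document}
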